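# Curvature nullity and commuting Killing fields without homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Scala, Olmos and Vittone proved that the curvature nullity of a homogeneous Riemannian manifold is spanned by transvections, which generate an abelian ideal of Killing fields. We replace homogeneity by a necessary and sufficient curvature condition, and prove that every complete manifold of finite volume satisfies it. Thus nullity forces local symmetry even when none is assumed. This gives a local normal form in arbitrary conullity, the vanishing of the simplicial volume of closed analytic manifolds with nullity, and a sharp splitting theorem in conullity three.

## 1. Introduction

Let $M^n$ be a connected complete Riemannian manifold. Its *nullity* at $p$ is
$$\nu_p=\{v\in T_pM: R(v,\cdot)=0\},$$
and the codimension of $\nu_p$ is the *conullity*. Put $\mu=\min_p\dim\nu_p$, and let $\Omega$ be the open set where the minimum is attained. It is dense if the metric is analytic. On $\Omega$ the distribution $\nu$ is autoparallel with complete leaves [Ma]. A *nullity geodesic* is a geodesic in one of these leaves.

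For $p\in\Omega$, let $\nu^{(k)}_p$ be the span of the vectors $(\nabla_{Y_1}\cdots\nabla_{Y_j}V)_p$, where $0\le j\le k$ and $V$ is a section of $\nu$. Let $\mathcal K(M)$ be the Lie algebra of Killing fields. A Killing field $X$ is a *transvection at $p$* if $(\nabla X)_p=0$. It is then determined by $v=X_p$, and we denote it by $X^v$.

### Previous results

The strongest known structure theorem is [DOV2, Theorem 1.1], which builds on [DOV1]. It concerns a simply connected irreducible **homogeneous** space $M=G/H$ with $\mu>0$, and states:

- Every $v\in\nu_p$ is the value of a transvection at $p$.
- These transvections normalize $\operatorname{Lie}(G)$ and generate an abelian ideal of $\mathcal K(M)$ independent of $p$.
- The tangent spaces to the orbits of this ideal contain $\nu^{(2)}$. The distributions $\nu$ and $\nu^{(1)}$ are parallel along the orbits of the closed group it generates.

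Without homogeneity, the known results are splitting theorems in special cases. Florit and Ziller [FZ] proved that $\nu$ is parallel on $\Omega$ if $M$ has finite volume and conullity at most two. Guler and Zheng [GZ] proved this for compact manifolds of nonpositive curvature. Brooks [Br] studied conullity three in dimension four.

In general $\nu$ is not parallel, even for compact locally homogeneous manifolds [GG]. I know of no previous structure theorem for finite volume and arbitrary conullity without a curvature sign assumption.

### New results

Let $\Delta(p)$ be the absolute value of the product of the nonzero eigenvalues of the curvature operator $\mathcal R$ on $\Lambda^2T_pM$, counted with multiplicity.

**Definition.** $M$ is *tame* if, along each nullity geodesic, every $|\nabla^kR|$ is bounded and $\Delta$ is bounded away from zero. The bounds may depend on $k$ and on the geodesic.

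Tameness is unchanged by Riemannian coverings. Homogeneous manifolds are tame. So are curvature homogeneous manifolds on which each $\nabla^kR$ is bounded.

**Theorem A.** *Every complete smooth Riemannian manifold of finite volume is tame.*

**Theorem B.** *Let $M$ be complete, simply connected and real analytic. Then $M$ is tame if and only if:*

1. *Every $v\in\nu_p$, $p\in\Omega$, is the value of a transvection $X^v\in\mathcal K(M)$ at $p$.*

*Suppose this holds, as it does if $M$ is homogeneous or covers a manifold of finite volume. Let $\mathfrak a$ be the span of all these $X^v$, and let $\bar A$ be the closure of $\exp\mathfrak a$ in the isometry group. Then:*

2. *$\mathfrak a$ is an abelian ideal of $\mathcal K(M)$, invariant under all isometries. It is spanned by the $X^v$ based in any nonempty open subset of $\Omega$. All its orbits in $M$ have dimension at least $\mu$.*
3. *For $p\in\Omega$ we have $\nu^{(2)}_p\subset\mathfrak a\cdot p$, and $R(\cdot,w)w'=0$ for $w,w'\in\nu^{(1)}_p$. Both $\nu$ and $\nu^{(1)}$ are parallel along $\bar A\cdot p$.*
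4. *Let $G$ be a transitive group of isometries, or the deck group of a quotient of finite volume. Then $[\mathfrak a,\mathfrak g]\subset\mathfrak g$ for every $G$-invariant subspace $\mathfrak g\subset\mathcal K(M)$.*

This contains [DOV2, Theorem 1.1]. Indeed, homogeneous metrics are analytic. If $G$ is connected and transitive with Lie algebra $\mathfrak g$, it permutes the spaces $\mathfrak n_p=\{X^v:v\in\nu_p\}$ transitively. By (4) it acts trivially on $(\mathfrak g+\mathfrak a)/\mathfrak g$. Hence $\mathfrak g+\mathfrak n_p=\mathfrak g+\mathfrak a$, and $\mathfrak a$ is the ideal generated by $\mathfrak n_p$ in this algebra.

For smooth metrics we obtain a local normal form.

**Theorem C.** *Let $M$ be complete, smooth and tame. A dense open subset of $\Omega$ is covered by connected charts $U$, with coordinates $(x,y)\in\mathbb R^m\times\mathbb R^{n-m}$, such that the metric is independent of $x$ and the following hold. The algebra $\mathfrak a=\operatorname{span}\{\partial_{x_i}\}$ is an ideal of $\mathcal K(U)$, and for all $q\in U$,*
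$$\nu_q=\{X_q: X\in\mathfrak a,\ dX^\flat\text{ and its first derivatives vanish at }q\}.\tag{1}$$
*Statement B(3) holds for the local orbits of $\mathfrak a$. Either $\nu$ is parallel on $U$, or for all $q\in U$,*
$$\nu_q\subsetneq\nu_q^{(1)}\subsetneq\nu_q^{(2)}\subset\mathfrak a\cdot q\subsetneq T_qM.\tag{2}$$
*Conversely, for every metric independent of $x$, the right side of (1) is contained in $\nu_q$.*

**Corollary D.**

1. *Let $M$ be complete and tame. Suppose every vector $w$ over $\Omega$ with $R(\cdot,w)w=0$ lies in $\nu$. Then $\nu$ is parallel on $\Omega$. This applies if the conullity is at most two, or if there is no point where the sectional curvature takes both signs.*
2. *A closed analytic manifold with $\mu>0$ has zero simplicial volume.*
3. *A closed simply connected analytic manifold with $\mu>0$ admits an effective isometric action of a torus of dimension at least $\mu+2$.*
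4. *On a closed simply connected Ricci-flat manifold, $\nu=0$ on a dense open set.*

Part (1) contains the local splitting theorems of [FZ] and [GZ], and extends the latter to finite volume.

**Theorem E.** *Let $n\ge4$. If $M^n$ is complete, has finite volume and has constant conullity three, then $\nu$ is parallel on a nonempty open set. If $M$ is also analytic, its universal cover splits off $\mathbb R^{n-3}$.*

*Both constancy and analyticity are needed for this splitting. The torus $T^n$ carries metrics with irreducible universal cover of each of the following kinds:*

- *(a) analytic, with $\mu=n-3$;*
- *(b) smooth, with constant conullity three.*

For $n=4$, these examples show that the splitting statement in [Br, Theorem 3] needs an additional hypothesis. Section 8 gives further examples, including an answer to the question on isotropy left open in [DOV1, DOV2].

**Sources of ideas.** Volume and recurrence arguments were applied to the splitting tensor in low conullity in [FZ, Br]. The principle that recurrence produces Killing fields comes from Gromov's theory of rigid structures; see [Fr, §3.4]. Proposition 2(b) is a differential version of the argument for the ideal $\mathfrak u_{00}$ in [DOV2]. The proof of B(4) follows the idea of Furstenberg's proof of the Borel density theorem. The main new tool is Proposition 1, which controls all derivatives of $R$ at once.

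## 2. Preliminaries

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A Killing field $Z$ on a connected manifold is determined by $j_qZ=(Z_q,(\nabla Z)_q)$ at any point, and satisfies
$$\nabla_x(\nabla Z)=R(x,Z).\tag{3}$$
Along a nullity geodesic $\gamma_v$, Jacobi fields are affine in a parallel frame. In such a frame, if $j_{\gamma_v(0)}Z=(z,B)$, then (3) gives
$$j_{\gamma_v(t)}Z=(z+tBv,B).\tag{4}$$
If $v\in\nu_q$ and $X^v$ exists, differentiating $[X^v,Z]=\nabla_{X^v}Z-\nabla_ZX^v$ and using (3) gives
$$j_q[X^v,Z]=(\nabla_vZ,0).\tag{5}$$

The *splitting tensor* is $C_vx=-(\nabla_xV)^{\perp}$. Here $V$ is a section of $\nu$ extending $v$, and $\perp$ is the projection to $\nu^\perp$. We have $C_v\nu=0$ and $\nu^{(1)}=\nu+\sum_v\operatorname{im}C_v$. The second Bianchi identity gives
$$(\nabla_vR)(x,y)=R(C_vx,y)+R(x,C_vy).\tag{6}$$

A *Killing generator* at $q$ is a pair $(z,B)\in T_qM\oplus\mathfrak{so}(T_qM)$ with $\nabla_z\nabla^kR=B\cdot\nabla^kR$ for all $k\ge0$. Every $j_qZ$ is one. We use the following converse.

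**Nomizu's theorem** [No]. *For a smooth metric, each point of a dense open set has a connected neighborhood $U$ such that every Killing generator at a point of $U$ comes from a Killing field on $U$. If $M$ is analytic and simply connected, one can take $U=M$.*

## 3. Curvature along a nullity geodesic

**Proposition 1.** *Let $p\in\Omega$ and $v\in\nu_p$. Exactly one of the following holds.*

- **(I)** *$C_v$ is not nilpotent, and $\Delta(\gamma_v(t))\to0$ as $|t|\to\infty$.*
- **(II)** *$C_v$ is nilpotent, and $|\nabla^kR|^2(\gamma_v(t))$ is a nonconstant polynomial for some $k$.*
- **(III)** *$C_v$ is nilpotent, and all the tensors $\nabla^kR$ are parallel along $\gamma_v$.*

*Consequently, $M$ is tame if and only if*
$$\nabla_v\nabla^kR=0\qquad\text{for all }k\ge0\text{ and }v\in\nu|_\Omega.\tag{7}$$

*Proof.* Extend $v$ to a local section $V$ of $\nu$ with $(\nabla V)_p=-C_v$. Put
$$F_t(q)=\exp_q(tV_q),\qquad L_t=I+t\nabla V.$$
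Let $\tau_t:T_qM\to T_{F_t(q)}M$ be parallel transport along these geodesics. Since Jacobi fields are affine, $dF_t=\tau_tL_t$.

If $Y$ is a vector field along a curve $c(s)$ near $p$, then along the surface $F_t(c(s))$,
$$\frac D{\partial t}\frac D{\partial s}(\tau_tY)=R(\partial_tF,\partial_sF)\tau_tY=0,$$
because $\partial_tF\in\nu$. Hence $\frac D{\partial s}(\tau_tY)=\tau_t\frac{DY}{ds}$. In other words, $\tau_t$ identifies the Levi-Civita connection with its pullback under $F_t$.

For a covariant tensor field $T$, define a tensor field near $p$ by
$$T^t_q(x_1,\dots,x_r)=T_{F_t(q)}(\tau_tx_1,\dots,\tau_tx_r).$$
Comparing the curvatures and covariant derivatives of the two connections gives
$$R(x,y,\cdot,\cdot)=R^t(L_tx,L_ty,\cdot,\cdot),\qquad \nabla_x(T^t)=(\nabla T)^t(L_tx,\dots).\tag{8}$$

At $p$, the map $L_t=I-tC_v$ is invertible for every real $t$. Indeed, if $L_tx=0$, then $x\in\nu_p$ by (8), so $x=L_tx=0$. Thus the open set where $d(t,q)=\det L_t(q)$ is nonzero contains $\mathbb R\times\{p\}$. On that set,
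$$R^t=R(L_t^{-1}\cdot,L_t^{-1}\cdot,\cdot,\cdot),\qquad (\nabla^{k+1}R)^t(x,\dots)=\nabla_{L_t^{-1}x}\big((\nabla^kR)^t\big).$$
By Cramer's rule and induction, $(\nabla^kR)^t=d^{-r_k}Q_k$ for an integer $r_k$, where $Q_k$ is a polynomial in $t$ whose coefficients are smooth tensor fields.

If $C_v$ is nilpotent, then $d(t,p)=1$. Each $(\nabla^kR)^t_p$ is therefore a polynomial in $t$, and (II) or (III) holds.

Suppose $C_v$ is not nilpotent. Let $\mathcal R_t$ be the curvature operator of $R^t_p$. By (8),
$$\mathcal R_t\circ\Lambda^2L_t=\mathcal R_0.$$
The symmetric operators $\mathcal R_t$ thus have the same image, and hence the same kernel $\mathcal N$. This kernel is invariant under $\Lambda^2L_t$ for real $t$, and so after complexification for complex $t$. Let $P(t)$ be the determinant of $\Lambda^2L_t$ on $\Lambda^2T_pM/\mathcal N$. It is a polynomial with $P(0)=1$, and
$$\Delta(\gamma_v(t))\,|P(t)|=\Delta(p).$$

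Take a complex eigenvector $x$ of $C_v$ with eigenvalue $\lambda\ne0$. It lies in $\nu_p^\perp\otimes\mathbb C$, so $x\wedge y\notin\mathcal N\otimes\mathbb C$ for some $y$. Since $\Lambda^2L_{1/\lambda}(x\wedge y)=0$, we get $P(1/\lambda)=0$. So $P$ is nonconstant, which gives (I).

Finally, tameness means that every nullity geodesic is of type (III). This is equivalent to (7). ∎

**Proof of Theorem A.** We may assume $\mu>0$. Let $\mathcal B=\{v\in\nu|_\Omega:|v|<1\}$. Give it the finite measure $\sigma$ induced by Riemannian volume and Lebesgue measure on the fibers. Since the leaves are complete, $\varphi_t(v)=\gamma_v'(t)$ is a flow on $\mathcal B$.

The induced connection on $\nu$ identifies $T_v\mathcal B$ with $T_pM\oplus\nu_p$. The pair $(x,u)$ corresponds to the Jacobi field $x+t(u-C_vx)$. In a parallel frame, therefore,
$$d\varphi_t(x,u)=\big((I-tC_v)x+tu,\ u\big).$$
The Jacobian of $\varphi_t$ is $\det(I-tC_v)>0$, so
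$$\int_{\mathcal B}\det(I-tC_v)\,d\sigma(v)=\sigma(\mathcal B)<\infty\qquad\text{for all }t.$$
On the open set where $C_v$ is not nilpotent, the integrand tends to infinity with $t$. By Fatou's lemma, that set is empty. Hence (I) never occurs, and $\varphi_t$ preserves $\sigma$.

By Poincaré recurrence, recurrent vectors are dense in $\mathcal B$. A recurrent vector cannot be of type (II). So (7) holds on a dense subset of $\mathcal B$, and then everywhere by continuity and linearity. ∎

## 4. The algebra spanned by the transvections

**Proposition 2.** *Let $U$ be a connected Riemannian manifold, not necessarily complete. Let $O\subset U$ be an open set on which $\nu$ has constant rank. Suppose $X^v\in\mathcal K(U)$ exists for every $v\in\nu|_O$, and let $\mathfrak a=\mathfrak a_O$ be the span of these fields.*

*(a) $\mathfrak a$ is an ideal of $\mathcal K(U)$. For $q\in O$, it contains a transvection $X^w$ for every $w\in\nu^{(1)}_q$, and $\nu^{(2)}_q\subset\mathfrak a\cdot q$.*

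*(b) If $O$ is connected and $\nu^{(1)}$ has constant rank on $O$, then $\mathfrak a$ is abelian.*

*(c) Suppose $\mathfrak a$ is abelian, and let $Z\in\mathcal K(U)$ commute with $\mathfrak a$. Then $\nabla_wZ=0$ and $R(\cdot,w)w'=0$ for $q\in O$ and $w,w'\in\nu^{(1)}_q$. Moreover, $\nu$ and $\nu^{(1)}$ are parallel along the integral curves of $Z$ in $O$.*

*Proof.* (a) Let $X_i$ be a basis of $\mathfrak a$. Suppose a local vector field $W$ satisfies $(W_q,0)\in j_q\mathfrak a$ at every point. Since $j_q$ is injective, there are smooth functions $f_i$ with
$$W=\sum f_iX_i,\qquad \sum f_i\nabla X_i=0.$$
Differentiating both identities in a direction $x\in T_qU$ and using (3) gives
$$j_q\Big(\sum df_i(x)X_i\Big)=\big(\nabla_xW,\,-R(x,W)\big).$$
For a section $W=V$ of $\nu$, this shows $(\nabla_xV,0)\in j_q\mathfrak a$, which provides the fields $X^w$. We can then take $W=\nabla_YV$, and obtain $\nu^{(2)}_q\subset\mathfrak a\cdot q$.

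Every Killing field $Z$ preserves $\nu$, so
$$\nabla_VZ=\nabla_ZV-[Z,V]\in\nu^{(1)}.\tag{9}$$
By (5), $[X^v,Z]=X^w$ with $w=\nabla_vZ\in\nu^{(1)}$. Thus $\mathfrak a$ is an ideal.

(b) Write $\mathcal E=\nu^{(1)}$. We first show that
$$R(\mathcal E,\mathcal E)=0.\tag{10}$$
For $w\in\mathcal E_q$ and a section $V$ of $\nu$, we have $\nabla_wV=[X^w,V]_q\in\nu_q$. So $C_vw=0$ for all $v\in\nu_q$. Also $\nabla_vR=0$, since $(v,0)$ is a Killing generator. Now (6) gives $R(C_vx,w)=0$, which proves (10).

Let $Z\in\mathcal K(U)$ and $B=\nabla Z$. We claim that if $B|_{\mathcal E}$ vanishes at one point of $O$, then it vanishes on $O$.

Choose a local frame $W_i$ of $\mathcal E$ consisting of fields of the form $V$ or $\nabla_YV$, with $V$ a section of $\nu$. Put $\beta=\sum|BW_i|$. We will prove that, locally, $|\nabla(BW_i)|$ is bounded by a constant times $\beta$.

By (9), $\zeta=BV$ is a section of $\mathcal E$. By (3), $\nabla_Y\zeta=B\nabla_YV$. Hence $|\zeta|+|\nabla\zeta|\le c\beta$ locally. This handles the frame fields of the form $V$.

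For $W=\nabla_YV$ we have $\nabla_x(BW)=\nabla_x\nabla_Y\zeta$. If $\eta$ is a section of $\mathcal E^\perp$, differentiating $\langle\zeta,\eta\rangle=0$ twice gives
$$\langle\nabla_x(BW),\eta\rangle=-\langle\nabla_Y\zeta,\nabla_x\eta\rangle-\langle\nabla_x\zeta,\nabla_Y\eta\rangle-\langle\zeta,\nabla_x\nabla_Y\eta\rangle.$$
If $w'\in\mathcal E$, then (3), (10) and the skew-symmetry of $B$ give
$$\langle\nabla_x(BW),w'\rangle=\langle R(x,Z)W,w'\rangle+\langle B\nabla_xW,w'\rangle=-\langle\nabla_xW,Bw'\rangle.$$
Both right sides are locally bounded by a constant times $\beta|x|$. By Grönwall's inequality, the zero set of $B|_{\mathcal E}$ is open in $O$. It is also closed, which proves the claim.

Each generator $X^v$ has zero covariant derivative at a point of $O$. Therefore $\nabla_{\mathcal E}Z=0$ on $O$ for all $Z\in\mathfrak a$. By (5), $\mathfrak a$ is abelian.

(c) We have $\nabla_wZ=[X^w,Z]_q=0$. The flow of $Z$ preserves $\nu$ and $\nu^{(1)}$. It carries $w$ to a field $w(t)$ with $Dw/dt=\nabla_{w(t)}Z=0$, which proves the parallelism.

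Now take $Z=X^w$, and extend $w'$ to a local field $W'$ with values in $\nu^{(1)}$. Differentiate $(\nabla Z)W'=0$ at $q$, where $\nabla Z$ vanishes. By (3) this gives $R(x,w)w'=0$. ∎

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** Condition (7) says that $(v,0)$ is a Killing generator for every $v\in\nu|_\Omega$. By Nomizu's theorem and Proposition 1, tameness is equivalent to B(1).

Assume this holds. Let $O\subset\Omega$ be open and nonempty. For $q\in M$, consider the linear map on $\mathfrak a_O$ given by
$$\Phi_q(X)=\big((\nabla X)_q,\ R(\cdot,X_q)\big).$$
Its kernel consists of the transvections at $q$ that belong to $\mathfrak a_O$ and have value in $\nu_q$. For $q\in O$ it has dimension $\mu$.

Killing fields are analytic, so $\Phi$ has maximal rank on a dense set. Hence $\dim\ker\Phi_q\ge\mu$ for every $q\in M$. It follows that all orbits have dimension at least $\mu$. It also follows that $\mathfrak a_O$ contains $X^v$ for every $v\in\nu|_\Omega$, so $\mathfrak a_O=\mathfrak a$.

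Choose $O$ connected, with $\nu^{(1)}$ of constant rank. Proposition 2(b) shows that $\mathfrak a$ is abelian. Its definition is invariant under isometries. The Lie algebra of $\bar A$ commutes with $\mathfrak a$, so Proposition 2(a,c) with $O=\Omega$ gives the rest of B(2) and B(3).

For B(4), let $v\in\nu_p$ with $p\in\Omega$. Define $E_v(z,B)=(Bv,0)$ on $T_pM\oplus\mathfrak{so}(T_pM)$. Then $E_v^2=0$, and $E_v$ represents $\operatorname{ad}X^v$ by (5). Let $\pi_p$ be the orthogonal projection onto $j_p\mathfrak g$, and put
$$f(v)=\|(I-\pi_p)E_v\pi_p\|.$$
This function is continuous, $G$-invariant, and a seminorm on each $\nu_p$. It vanishes exactly when $[X^v,\mathfrak g]\subset\mathfrak g$.

By (4), in a parallel frame,
$$j_{\gamma_v(t)}\mathfrak g=(I+tE_v)\,j_p\mathfrak g.$$
This curve in a Grassmannian has polynomial Plücker coordinates, so it converges as $t\to\infty$. Its limit is invariant under the group $\{I+sE_v\}$, hence under $E_v$. Thus
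$$f(\gamma_v'(t))\to0\qquad(t\to\infty).\tag{11}$$

If $G$ is the deck group of a finite-volume quotient, then (11) gives $f=0$ on the recurrent vectors of the quotient. These are dense by the proof of Theorem A, so $f\equiv0$.

If $G$ is transitive, let $\nu'=\{f=0\}\subset\nu$. By (4), a field $X^u$ with $u\in\nu_p$ is parallel along $\gamma_v$ and is a transvection at each of its points. So $\nu'$ is parallel along $\gamma_v$, as is its orthogonal complement $\nu''$ in $\nu$. By transitivity, $f(v)\ge c|v|$ on $\nu''$ for a uniform $c>0$. Now (11) forces $\nu''=0$. ∎

**Proof of Theorem C.** By (7) and Nomizu's theorem, every nonempty open subset of $\Omega$ contains a connected open set $U$ on which Proposition 2 applies with $O=U$. Shrink $U$ so that $\dim\mathfrak a_U$ is minimal. Further shrinking does not change $\mathfrak a=\mathfrak a_U$. We may therefore assume that $\nu^{(1)}_q$, $\nu^{(2)}_q$ and $\mathfrak a\cdot q$ have constant dimension. Proposition 2 shows that $\mathfrak a$ is an abelian ideal and gives the local form of B(3).

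Suppose $X\in\mathfrak a$ vanishes at $q$. Since the orbit distribution has constant rank, $(\nabla X)_q$ has image in $\mathfrak a\cdot q$. It also kills $\mathfrak a\cdot q$, because $\nabla_YX=\nabla_XY$ for $Y\in\mathfrak a$. Being skew-symmetric, it is zero, so $X=0$. A basis of $\mathfrak a$ thus consists of commuting, pointwise independent fields. Locally these are coordinate fields $\partial_{x_i}$.

For any Killing field, $dX^\flat=2\langle\nabla X,\cdot\rangle$. By (3), the condition in (1) says exactly that $(\nabla X)_q=0$ and $X_q\in\nu_q$. This proves (1) and the converse statement.

It remains to show that $\nu$ is parallel if (2) fails. This is immediate if $\nu=\nu^{(1)}$. If $\nu^{(1)}=\nu^{(2)}$, then $\nu^{(1)}$ is parallel, hence invariant under every $R(x,y)$, and (10) gives $\nu^{(1)}=\nu$. If $\mathfrak a\cdot q=T_qM$, the metric coefficients are constant and $\nu=TU$. ∎

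We record one consequence.

**Remark 3.** Let $M$ be tame and as in Theorem B, and suppose $\nu$ is parallel on a nonempty open subset of $\Omega$. There it is a flat subbundle, so it is locally spanned by parallel fields. These are the fields $X^v$, which are then parallel on $M$ by analyticity. By de Rham's theorem, $M$ splits off $\mathbb R^\mu$.

## 6. Proof of Corollary D

**(1)** By Theorem C, $R(\cdot,w)w=0$ for $w\in\nu^{(1)}$ over a dense subset of $\Omega$. The hypothesis gives $C=0$ there, hence on all of $\Omega$.

The hypothesis clearly holds in conullity at most two. Suppose instead that the sectional curvature has one sign at a point, and $R(\cdot,w)w=0$. For each $x$, the semidefinite form $y\mapsto\langle R(y,x)x,y\rangle$ vanishes at $w$, so $R(w,x)x=0$. Then $\langle R(w,x)y,z\rangle$ is alternating in $x,y,z$. It vanishes by the first Bianchi identity.

**(2)** We may assume $M$ orientable. We use two standard theorems.

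- *Auslander* [Ra, Theorem 8.24]: if $\Gamma$ is a discrete subgroup of a Lie group and $A$ is a closed connected solvable normal subgroup, then the identity component of $\overline{\Gamma A}$ is solvable.
- *Gromov* [Gr, §3.1]: a closed $n$-manifold has zero simplicial volume if it has an open cover of multiplicity at most $n$ such that the fundamental group of each component of each member has amenable image in $\pi_1M$.

Apply Theorems A and B to the universal cover $\tilde M$, with deck group $\Gamma$. The closed group of isometries $H=\overline{\Gamma\bar A}$ has solvable identity component $H^0$. It acts properly, with orbits of dimension at least $\mu$. So the compact metrizable space $H\backslash\tilde M$ has covering dimension at most $n-\mu$.

By the slice theorem, each orbit $Hq$ has an invariant tubular neighborhood. The stabilizers of its components are conjugate to $H^0H_q$. This group is virtually solvable, because $H_q$ is compact and so has finitely many components.

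The images of these tubes cover $H\backslash\tilde M$. Refine this cover to one of multiplicity at most $n-\mu+1\le n$, and pull it back to $M$. For each component of a member, the image of its fundamental group stabilizes a component of a tube. That image is therefore amenable, and Gromov's theorem applies.

**(3)** Here $\bar A$ is a torus. By Remark 3, $\nu$ is not parallel on any open set. So (2) gives $\dim\bar A\ge\mu+2$.

**(4)** The metric is analytic [DK]. By Bochner's theorem every Killing field is parallel, and hence zero since $b_1(M)=0$. Part (3) gives $\mu=0$. ∎

## 7. Conullity three

Consider a metric $dt^2+h(t)$ on $\mathbb R\times\mathbb R^m$, where $h(t)$ is a positive definite matrix. Put
$$N=\partial_t,\qquad S=\tfrac12h^{-1}h',\qquad K=h''-\tfrac12h'h^{-1}h'.$$
For constant fields $a,b,c\in\mathbb R^m$ we have $\nabla_Na=\nabla_aN=Sa$ and $\nabla_ab=-\langle Sa,b\rangle N$. Hence
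$$R(a,b)c=\langle Sa,c\rangle Sb-\langle Sb,c\rangle Sa,\qquad R(a,b)N=0,\qquad R(a,N)N=-\tfrac12h^{-1}Ka.\tag{12}$$
It follows that $\ker h'\cap\ker h''\subset\nu$ always. Where $K\ne0$,
$$\nu=\begin{cases}\ker K,&\operatorname{rank}h'\le1,\\ \ker h'\cap\ker h'',&\operatorname{rank}h'\ge2.\end{cases}\tag{13}$$

**Proof of Theorem E.** Suppose $\nu$ is not parallel on any open set. By Theorems A and C, (2) holds on a dense open set. There $\nu^{(1)}$ has codimension two, and the orbits of $\mathfrak a$ are hypersurfaces. The metric is therefore locally of the form $dt^2+h(t)$.

By Proposition 2(c), $S$ kills $\nu^{(1)}$, so $\operatorname{rank}S\le1$. By (12), $\operatorname{im}\mathcal R\subset N\wedge\nu^\perp$. Thus $\operatorname{rank}\mathcal R\le2$ on a dense set, and hence everywhere.

Every element of $\Lambda^2\nu^\perp$ is decomposable, so rank at most one would force conullity at most two. Hence $\mathcal R$ has rank two everywhere. Its image is $\ell\wedge\nu^\perp$ for a unique smooth line field $\ell\subset\nu^\perp$, which extends $\mathbb RN$.

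Let $N$ now be a local unit section of $\ell$, and let $S=\nabla N$. By continuity, $\nabla_NN=0$ and $S$ is symmetric of rank at most one. Since $\mathcal R$ is nondegenerate on its image, the operator
$$R(\cdot,N)N=-\nabla_NS-S^2$$
has rank two.

If $\operatorname{tr}S=0$ at a point, then $S=0$ there. In a parallel frame along the integral curve of $N$, the derivative $\nabla_NS=\lim_{t\to0}S(t)/t$ then has rank at most one. This is a contradiction, so $\operatorname{div}N=\operatorname{tr}S$ never vanishes.

We can therefore choose $N$ globally with $\operatorname{div}N>0$. Its time-one flow is a diffeomorphism of $M$ with Jacobian greater than one everywhere. This contradicts finite volume. The analytic statement follows from Remark 3.

For the examples, put $m=n-1$. A $2\pi$-periodic $h$ defines a metric on $T^n$. Orthogonal complements below are Euclidean. If $h'=s\,\xi\xi^T$ with $s\ne0$ and $\xi\wedge\xi'\ne0$, then
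$$K=s(\xi'\xi^T+\xi\xi'^T)+c\,\xi\xi^T$$
for some function $c$. By (13),
$$\nu=\{\xi,\xi'\}^\perp\subset\mathbb R^m.\tag{14}$$

*Example (a).* Let $\xi(t)$ consist of the first $m$ entries of $(1,\cos t,\sin t,\cos2t,\sin2t,\dots)$. Put
$$h(t)=I+\varepsilon\int_0^t\cos(2mu)\,\xi(u)\xi(u)^T\,du.$$
The entries of $\xi\xi^T$ are trigonometric polynomials of degree less than $2m$, so $h$ is periodic. It is positive definite for small $\varepsilon>0$. The nullity always contains $\{\xi,\xi'\}^\perp$, with equality when $\cos2mt\ne0$. Thus $\mu=n-3$.

*Example (b).* Choose linearly independent smooth functions $\phi_1,\dots,\phi_{m-2}$ supported in $(\pi/3,2\pi/3)$. Choose a smooth $\psi\ge0$ on $[0,\pi]$ that equals $1$ near the endpoints and $0$ on $[\pi/3,2\pi/3]$. Put
$$\xi=(\cos t,\sin t,\phi_1,\dots,\phi_{m-2}),\qquad h(0)=I,\qquad h'=\varepsilon\sin t\,(\xi\xi^T+\psi\,\xi'\xi'^T).$$
Near $0$ and $\pi$ we have $h'=\varepsilon\sin t\,\operatorname{diag}(1,1,0,\dots,0)$. So $h$ extends to a smooth, even, $2\pi$-periodic function. For small $\varepsilon>0$, (14) holds at every $t\in[0,\pi]$:

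- At $t=0,\pi$ we have $h'=0$ and $K=\pm\varepsilon\operatorname{diag}(1,1,0,\dots,0)$.
- At interior points with $\psi=0$, also $\psi'=0$, so the rank-one computation applies.
- At interior points with $\psi>0$, the matrix $h'$ has rank two and $\ker h'=\{\xi,\xi'\}^\perp\subset\ker h''$. Moreover $\xi^TK\xi=\varepsilon\cos t+O(\varepsilon^2)$ uniformly in $t$, and $|\cos t|\ge\frac12$. So $K\ne0$ and (13) applies.

Thus the conullity is constantly three.

*Irreducibility.* In either example, consider a parallel field on the universal cover. At a point where (14) holds, its value is a vector $a\in\mathbb R^m$ with $h'a=0$. It has the same initial data as the constant Killing field $a$, so the two fields agree. Then $h'(t)a=0$ for all $t$, which gives $a\perp\xi(t)$ on $[0,\pi]$, and so $a=0$.

There is therefore no Euclidean factor. A product of two nonflat factors has conullity at least four at some point. Hence the universal cover is irreducible. ∎

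## 8. Further examples

**Closed examples that are not locally homogeneous.** Let $\Sigma^b$ be a closed connected analytic Riemannian manifold. Let $\xi:\Sigma\to\mathbb R^m$ be an analytic map whose image spans $\mathbb R^m$, where $m>\binom{b+2}2$. On $\Sigma\times T^m$ take
$$g=g_\Sigma+|dx|^2+\langle\xi(y),dx\rangle^2.$$
Suppose $a\ne0$ is orthogonal to $\xi$ and its derivatives of order at most two at $y$. Then the Killing field $a$ satisfies the condition in (1) over $y$. Thus $\mu\ge m-\binom{b+2}2>0$.

These transvections have nonconstant length, so $\nu$ is not parallel on any open set, by Remark 3. If $g_\Sigma$ has nonconstant scalar curvature and $\xi$ is scaled to be small, then $g$ has nonconstant scalar curvature too.

**Closed simply connected examples.** No such homogeneous example exists [DOV1, Proposition C]. Let $\Sigma$ be a closed simply connected analytic Riemannian $4$-manifold with $b_2=m>30$. Take the principal $T^m$-bundle whose Chern classes form a basis of $H^2(\Sigma;\mathbb Z)$. Its total space is simply connected.

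Choose connection forms $\theta_i$ with harmonic curvature forms $F_i$. The metric $g_\Sigma+\sum\theta_i^2$ is analytic, and the vertical Killing field $a$ has $da^\flat=\sum a_iF_i$. The vanishing of the first jet of this form at a point imposes at most $6\cdot5=30$ linear conditions on $a$. Hence $\mu\ge m-30$.

**Homogeneous examples with isotropy.** It was asked in [DOV1], and left open in [DOV2], whether a simply connected irreducible homogeneous space with nullity must have trivial isotropy. It need not. For $k\ge2$, put
$$D=\begin{pmatrix}0&-1&0\\1&0&-1\\0&1&1\end{pmatrix}\oplus I_k,\qquad h(t)=e^{tD^T}e^{tD}.$$
The maps $(t,x)\mapsto(t+s,e^{-sD}x+b)$ are isometries of $dt^2+h(t)$ and act transitively. The isotropy at the origin contains $SO(k)$. At $t=0$,
$$S=\operatorname{diag}(0,0,1,\dots,1),\qquad \tfrac12K=0\oplus\begin{pmatrix}0&1\\1&1\end{pmatrix}\oplus I_k.$$
By (13) and homogeneity, $\nu$ is spanned by $e^{-tD}e_1$. The covariant derivative of this field along $N$ at $t=0$ is $-e_2$, so $\nu$ is not parallel.

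By (12), the holonomy algebra contains $N\wedge e_i$ for all $i\ge2$, and hence contains $\mathfrak{so}(\nu^\perp)$. A de Rham splitting would therefore split off $\nu$, which is impossible. So the space is irreducible.
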